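\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\E}{\mathop{\mathbb{E}^{\log}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{\bfseries A short proof of Richter's theorems on sums and products in sets of positive density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

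\begin{abstract}
Let $Q$ be an integer polynomial. Richter proved that the pattern $\{x+Q(y),xy\}$ occurs in every set of positive upper logarithmic density if $Q(1)=0$, and in every set that is large for a certain multiplicatively invariant density if $Q(0)=0$. We give a short proof of both theorems, including their optimal correlation bounds. An exact orthogonality relation between dilations by distinct primes removes the random component. The lower bound then comes from von Neumann's mean ergodic theorem, applied to the average of these dilations.
\end{abstract}

\tableofcontents

\section{Introduction}

Much of the work on sums and products in Ramsey theory goes back to a conjecture of Hindman \cite{Hin79}.

\begin{conjecture}[Hindman]
Whenever $\N=\{1,2,\ldots\}$ is split into finitely many classes, one class contains $\{x,y,x+y,xy\}$ for infinitely many pairs $x,y$.
\end{conjecture}

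Moreira \cite{Mor17} proved this with $y$ left out of the pattern. The analogue in large prime fields is due to Green and Sanders \cite{GS16}, and the analogue in $\Q$ to Bowen and Sabok \cite{BS24}, with an extension to more variables by Alweiss \cite{Alw23}. A proof of the conjecture itself has been announced in \cite{OAI26}.

A coloring theorem does not say which class contains the pattern, and one would like a density condition that does. In fields, such conditions were found by Shkredov \cite{Shk10} and by Bergelson and Moreira \cite{BM17}. The latter use averages that are invariant under both addition and multiplication. There are no such averages on $\N$, and positive density is not enough there, since the odd numbers contain no pair $\{x+y,xy\}$.

Richter \cite{Ric25} showed that this obstruction disappears if one either shifts the pattern or changes the density. His method has since led to bounds for the coloring problem \cite{GS25} and to a theorem on $\{x,x+y,xy\}$ for another density \cite{RTs26}; see also \cite{RTe26} for the shifted primes. These papers prove different statements, and we know of no second proof of his two theorems. This note gives one that is much shorter than the original.

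\subsection{Main results}

Write $[N]=\{1,\ldots,N\}$. For a finite non-empty set $B\subseteq\N$, put
\[
\E_{n\in B}f(n)=\Big(\sum_{n\in B}\frac1n\Big)^{-1}\sum_{n\in B}\frac{f(n)}{n}.
\]
The upper logarithmic density of $A\subseteq\N$ is $\overline\delta(A)=\limsup_{N\to\infty}\E_{n\in[N]}1_A(n)$.

\begin{theorem}[{\cite[Theorem 1.5]{Ric25}}]\label{thm1}
Suppose that $Q\in\Z[y]$ vanishes at $1$ and that $\overline\delta(A)>0$. Then there are integers $x,y\geq2$ with $\{x+Q(y),xy\}\subseteq A$.
\end{theorem}

The case $Q(y)=y-1$ settled a conjecture of Moreira, and the case $Q=0$ is a theorem of Davenport and Erd\H{o}s \cite{DE36}. The second result concerns Richter's density
\[
d^{\#}(A)=\sup_{(N_s)}\ \liminf_{a\to\infty}\ \sup_{m\in a\N}\ \lim_{s\to\infty}\E_{n\in[N_s]}1_A(mn).
\]
Here $(N_s)$ ranges over the increasing sequences along which the innermost limit exists for all $m\in\N$.

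\begin{theorem}[{\cite[Theorem 1.7]{Ric25}}]\label{thm2}
Suppose that $Q\in\Z[y]$ vanishes at $0$ and that $d^{\#}(A)>0$. Then there are $x,y\in\N$ with $\{x+Q(y),xy\}\subseteq A$.
\end{theorem}

We keep Richter's overall plan. We average $y$ over products of primes, split off a rationally almost periodic component, and treat the remainder by using one prime factor of $y$ for the Cauchy--Schwarz inequality and another for equidistribution. As in his proof, the one deep input is the theorem of Vinogradov and Rhin on polynomials at primes. The simplification comes from three changes.
\begin{enumerate}
\item We use the \emph{adjoints} of the dilation operators. This turns a correlation between two different dilates into a single matrix coefficient of the shift, and the terms to be averaged become exactly orthogonal. It replaces the multiplicative van der Corput inequality and the splitting into residue classes in \cite[Section 5]{Ric25}.
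\item The average of the dilations by primes is a contraction $V$, and averaging over products of $k$ primes gives $V^k$. The lower bound is therefore a case of the mean ergodic theorem. This replaces the argument of \cite[Section 6]{Ric25}, which combines a Davenport--Erd\H{o}s type estimate with Ramsey's theorem. Both main results then follow from one inequality, Corollary~\ref{cor}.
\item We never pass back from the Hilbert space to sequences. So we need neither the structure theorem for bounded sequences nor the completeness theorem behind it \cite[Theorems 3.2 and 4.1]{Ric25}.
\end{enumerate}
No result of \cite{Ric25} is used in the proof.

\subsection{Statement of the technical results}

Fix increasing sequences $(N_s)$ and $(M_t)$ in $\N$, and a non-principal ultrafilter $\omega$ on $\N$. For $W\in\N$, let $\PP_W$ be the set of primes congruent to $1$ modulo $W$. For a bounded function $c$, define
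\[
\E_{n\in\bN}c(n)=\lim_{s\to\omega}\E_{n\in[N_s]}c(n),\qquad
\E_{p\in\bP_W}c(p)=\lim_{t\to\omega}\E_{p\in\PP_W\cap[M_t]}c(p),
\]
and
\[
\E_{y\in\bP_W^{*k}}c(y)=\E_{p_k\in\bP_W}\cdots\E_{p_1\in\bP_W}c(p_k\cdots p_1).
\]
Each of these is a positive linear functional taking the value $1$ at the constant $1$. Following \cite{Ric25}, call a sequence $(a_j)$ in $\N$ \emph{divisible} if each positive integer divides all but finitely many of its terms.

\begin{theorem}\label{tech1}
Let $Q\in\Z[y]$ vanish at $1$, let $A\subseteq\N$, and put $\delta=\E_{n\in\bN}1_A(n)$. For each $\epsilon>0$ there are $k,W\in\N$ with
\[
\E_{y\in\bP_W^{*k}}\E_{n\in\bN}1_A(n+Q(y))\,1_A(yn)\geq\delta^2-\epsilon .
\]
\end{theorem}

\begin{theorem}\label{tech2}
Let $Q\in\Z[y]$ vanish at $0$, let $A\subseteq\N$, let $(a_j)$ be divisible, and put $\delta=\limsup_{j\to\infty}\E_{n\in\bN}1_A(a_jn)$. For each $\epsilon>0$ there are $k,u,v\in\N$ such that $u$ and $uv$ are terms of $(a_j)$ and
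\[
\E_{y\in\bP_1^{*k}}\E_{n\in\bN}1_A(un+Q(vy))\,1_A(uvyn)\geq\delta^2-\epsilon .
\]
\end{theorem}

In \cite[Theorems 1.10 and 1.11]{Ric25} these bounds are proved under the hypothesis that the relevant limits exist in the ordinary sense. They then agree with the limits along $\omega$, so the statements above contain Richter's.

\begin{proof}[Proof that Theorems~\ref{tech1} and~\ref{tech2} imply Theorems~\ref{thm1} and~\ref{thm2}]
Suppose that $\delta>0$ and take $\epsilon<\delta^2$. In either theorem the inner average is then positive for some $y\geq2$. Finite sets have average zero, so for this $y$ both indicator functions equal $1$ for infinitely many $n$. This gives the required pattern, formed from the pair $(n,y)$ in the first case and from $(un,vy)$ in the second.

It remains to arrange that $\delta>0$. For Theorem~\ref{thm1}, choose $(N_s)$ along which $\overline\delta(A)$ is attained. For Theorem~\ref{thm2}, the definition of $d^{\#}$ provides $(N_s)$, a number $\eta>0$, and multiples $a_j$ of $j!$ with $\E_{n\in\bN}1_A(a_jn)\geq\eta$ for all large $j$.
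\end{proof}

\section{Preliminaries}

\subsection{Logarithmic averages and dilation operators}

\begin{lemma}\label{invariance}
For $f\in\ell^\infty(\Z)$ and $a\in\N$,
\[
\E_{n\in\bN}f(n+1)=\E_{n\in\bN}f(n),\qquad
\E_{n\in\bN}f(an)=\E_{n\in\bN}a1_{a\Z}(n)f(n).
\]
\end{lemma}

\begin{proof}
It suffices to see that in each identity the two sums over $[N]$, with weights $1/n$, differ by a bounded amount. For the first, this holds because $\sum_n(\frac1n-\frac1{n+1})$ converges. For the second,
\[
\sum_{n\leq N}\frac{f(an)}n=\sum_{n\leq aN}\frac{a1_{a\Z}(n)f(n)}n,
\]
and the terms on the right with $n>N$ contribute at most $a\|f\|_\infty$.
\end{proof}

We now apply the Furstenberg correspondence principle; compare \cite{TT19}, where logarithmic averages and dilations are treated by generalized limits in a similar way. Identify $\ell^\infty(\Z)$ with $C(X)$, where $X$ is the Stone--\v{C}ech compactification of $\Z$. The Riesz representation theorem gives a regular probability measure $\mu$ on $X$ with $\int f\,d\mu=\E_{n\in\bN}f(n)$. Let $\Hilb=L^2(\mu)$, with norm $\|\cdot\|$, and write $L^\infty$ for $L^\infty(\mu)$.

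The maps $n\mapsto n+1$ and $n\mapsto an$ extend continuously to $X$. By Lemma~\ref{invariance}, the first preserves $\mu$ and the second sends $\mu$ to $a1_{a\Z}\cdot\mu$. Composition with them therefore defines a unitary operator $T$ and bounded operators $D_a$ on $\Hilb$. Each $D_a$ preserves $L^\infty$, and
\begin{equation}\label{norm}
\|D_ag\|^2=\int a1_{a\Z}\,|g|^2\,d\mu\leq\|g\|_\infty^2\qquad(g\in L^\infty).
\end{equation}
On the dense subspace $\ell^\infty(\Z)$ we have
\[
Tf(n)=f(n+1),\qquad D_af(n)=f(an),\qquad
D_a^*f(n)=\begin{cases}af(n/a)&\text{if }a\mid n,\\0&\text{otherwise,}\end{cases}
\]
where the formula for the adjoint follows from Lemma~\ref{invariance}. These formulas give $D_aD_{a'}=D_{aa'}$ and, for $b\in\Z$,
\begin{equation}\label{relations}
T^bD_a=D_aT^{ab},\qquad D_a^*T^b=T^{ab}D_a^*,\qquad D_aD_a^*=aI.
\end{equation}

\subsection{Preliminaries from number theory}

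Write $e(x)=e^{2\pi ix}$. We quote two classical results. The first is Mertens' form of Dirichlet's theorem \cite[Section 4.3]{MV07}: for fixed $W$,
\begin{equation}\label{mertens}
\sum_{p\in\PP_W\cap[M]}\frac1p\sim\frac{\log\log M}{\varphi(W)}\qquad(M\to\infty).
\end{equation}
The second is due to Vinogradov and Rhin \cite{Vin57,Rhi73}: if $G$ is a real polynomial with an irrational coefficient other than its constant term, then
\begin{equation}\label{rhin}
\sum_{p\leq M,\ p\text{ prime}}e(G(p))=o(M/\log M).
\end{equation}

\begin{lemma}\label{primes}
If $F\in\Z[x]$ is non-constant, $\theta$ is irrational and $W\in\N$, then
\[
\lim_{M\to\infty}\E_{r\in\PP_W\cap[M]}e(\theta F(r))=0 .
\]
\end{lemma}

\begin{proof}
Partial summation turns \eqref{rhin} into $\sum_{p\leq M}e(G(p))/p=o(\log\log M)$. Apply this to $G(x)=\theta F(x)+j(x-1)/W$, average over $j\in[W]$ to pick out the primes in $\PP_W$, and divide by \eqref{mertens}.
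\end{proof}

\subsection{Preliminaries from ergodic theory}

Besides the spectral theorem, we need von Neumann's theorem in its form for contractions; see \cite[Section 1.1]{Kre85}.

\begin{theorem}[Mean ergodic theorem]\label{met}
Let $V$ be a linear operator on a Hilbert space with $\|V\|\leq1$. Then $\frac1K\sum_{k=1}^KV^k$ converges strongly to the orthogonal projection onto the fixed vectors of $V$.
\end{theorem}

\section{The decomposition}

\subsection{The rational projection}

Let $R_m$ be the orthogonal projection onto $\{f\in\Hilb:T^mf=f\}$. Let $R$ be the orthogonal projection onto $\Hilb_{\mathrm{rat}}$, the closure of the union of these subspaces. Then $R_{j!}\to R$ strongly. Since each $R_m$ is a conditional expectation, $R$ fixes $1$ and preserves $L^\infty$. We regard $Rf$ as the structured component of $f$, and $f-Rf$ as its random component.

\begin{lemma}\label{rational}
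\begin{enumerate}
\item[(i)] $R$ commutes with $D_a$ and $D_a^*$ for every $a\in\N$.
\item[(ii)] If $f,h\in\Hilb$, $Rf=0$, $W\in\N$, and $F\in\Z[x]$ is non-constant, then
\[
\E_{r\in\bP_W}\ip{T^{F(r)}f}{h}=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $T^mf=f$, then \eqref{relations} gives $T^mD_af=D_af$ and $T^{am}D_a^*f=D_a^*f$. So $\Hilb_{\mathrm{rat}}$ is invariant under both $D_a$ and its adjoint, which proves the claim.

(ii) Eigenvectors of $T$ whose eigenvalues are roots of unity lie in $\Hilb_{\mathrm{rat}}$. Hence the spectral measure $\sigma$ of $f$ gives no mass to the rationals. By Lemma~\ref{primes} and dominated convergence,
\[
\Big\|\E_{r\in\PP_W\cap[M]}T^{F(r)}f\Big\|^2
=\int_0^1\Big|\E_{r\in\PP_W\cap[M]}e(\theta F(r))\Big|^2d\sigma(\theta)\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Deduction of Theorems~\ref{tech1} and~\ref{tech2}}

The next two statements take the place of \cite[Theorems 3.5 and 3.6]{Ric25}. They are proved in Sections~\ref{sec-random} and~\ref{sec-structured}.

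\begin{theorem}[The random component]\label{random}
Let $f\in\Hilb$ with $Rf=0$, let $g\in L^\infty$, and let $Q\in\Z[y]$ be non-constant. For all $W\in\N$ and $k\geq2$,
\[
\E_{y\in\bP_W^{*k}}\ip{T^{Q(y)}f}{D_yg}=0 .
\]
\end{theorem}

\begin{theorem}[The structured component]\label{structured}
For each $W\in\N$ there is an orthogonal projection $\Pi_W$ on $\Hilb$ that fixes $1$, commutes with $R$, and satisfies
\[
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\E_{y\in\bP_W^{*k}}\ip{h}{D_yg}=\ip{h}{\Pi_Wg}
\qquad(h\in\Hilb,\ g\in L^\infty).
\]
\end{theorem}

Both $R$ and, by this formula, $\Pi_W$ preserve real-valued functions. So the inner products in the rest of this section are real.

\begin{corollary}\label{cor}
Let $f,g\colon\Z\to[0,1]$, let $\epsilon>0$, and let $m\in\N$ satisfy $\|Rf-R_mf\|\leq\epsilon$. Let $W\in\N$ and $Q\in\Z[y]$ be such that $m\mid Q(y)$ whenever $y\equiv1\pmod W$. Assume that $Q$ is non-constant or zero, and put $\Lambda=\Pi_WR$ in the first case and $\Lambda=\Pi_W$ in the second. Then $\Lambda$ is an orthogonal projection fixing $1$, and for some $k\in\N$,
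\[
\E_{y\in\bP_W^{*k}}\E_{n\in\bN}f(n+Q(y))\,g(yn)\geq\ip{\Lambda f}{\Lambda g}-3\epsilon .
\]
\end{corollary}

\begin{proof}
The claim about $\Lambda$ holds because $\Pi_W$ and $R$ commute and fix $1$. The inner average equals $\ip{T^{Q(y)}f}{D_yg}$, so for $Q=0$ the inequality is immediate from Theorem~\ref{structured}.

Let $Q$ be non-constant and $k\geq2$. Every $y$ in the average is $1$ modulo $W$, so $T^{Q(y)}$ fixes $R_mf$, and hence $\|T^{Q(y)}Rf-Rf\|\leq2\epsilon$. Applying Theorem~\ref{random} to $f-Rf$ and using $\|D_yg\|\leq1$, we get
\[
\E_{y\in\bP_W^{*k}}\ip{T^{Q(y)}f}{D_yg}
=\E_{y\in\bP_W^{*k}}\ip{T^{Q(y)}Rf}{D_yg}
\geq\E_{y\in\bP_W^{*k}}\ip{Rf}{D_yg}-2\epsilon .
\]
By Theorem~\ref{structured}, the Ces\`aro means in $k$ of the right side converge to
\[
\ip{Rf}{\Pi_Wg}-2\epsilon=\ip{\Lambda f}{\Lambda g}-2\epsilon .
\]
So infinitely many $k$ satisfy the required inequality.
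\end{proof}

Since $\epsilon$ is arbitrary, it is enough to prove the technical theorems with a fixed multiple of $\epsilon$ as the error. In both of them $Q$ has a root, so it is non-constant or zero.

\begin{proof}[Proof of Theorem~\ref{tech1}]
Take $f=g=1_A$, choose $m$ with $\|Rf-R_mf\|\leq\epsilon$, and put $W=m$. If $y\equiv1\pmod W$, then $Q(y)\equiv Q(1)=0\pmod m$, so Corollary~\ref{cor} applies. As $\|\Lambda f\|\geq\ip{\Lambda f}{1}=\ip f1=\delta$, it gives the lower bound $\delta^2-3\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tech2}]
Take $W=1$, let $\Lambda$ be $\Pi_1R$ or $\Pi_1$ according as $Q\neq0$ or $Q=0$, and put $f_j=D_{a_j}1_A$. After passing to a subsequence, we may assume that $\ip{f_j}1\to\delta$ and that $\Lambda f_j$ converges weakly to some $h$. Then $\ip h1=\delta$, so $\ip hh\geq\delta^2$. We can therefore choose, in this order,
\begin{itemize}
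\item an index $i$ with $\ip{\Lambda f_i}{h}>\delta^2-\epsilon$;
\item an integer $m$ with $\|Rf_i-R_mf_i\|\leq\epsilon$;
\item an index $j$ with $\ip{\Lambda f_i}{\Lambda f_j}>\delta^2-\epsilon$ and $ma_i^2\mid a_j$.
\end{itemize}
Put $u=a_i$, $v=a_j/a_i$ and $\widetilde Q(y)=Q(vy)/u$. Since $Q(0)=0$ and $mu\mid v$, all coefficients of $\widetilde Q$ lie in $m\Z$, and $\widetilde Q$ is non-constant unless $Q=0$. Moreover,
\[
1_A(un+Q(vy))\,1_A(uvyn)=f_i(n+\widetilde Q(y))\,f_j(yn).
\]
Corollary~\ref{cor}, applied to $f_i$, $f_j$ and $\widetilde Q$, gives the lower bound $\delta^2-4\epsilon$.
\end{proof}

\section{Controlling the random component}\label{sec-random}

The use of the Cauchy--Schwarz inequality over a prime factor goes back to \cite{DD82,Kat86,BSZ13}. Following multiplicative differencing by additive averaging is the strategy of \cite{BM17} and \cite{Ric25}.

\begin{proof}[Proof of Theorem~\ref{random}]
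It suffices to treat $k=2$. Indeed, once the outer $k-2$ primes are fixed, with product $b$, what remains is the case $k=2$ for the polynomial $Q(by)$ and the function $D_bg$.

Write $y=pr$, where $r$ is the prime in the inner average. By \eqref{relations}, the vectors
\[
w_{p,r}=D_p^*T^{Q(pr)}f=T^{pQ(pr)}D_p^*f
\]
satisfy $\|w_{p,r}\|^2=p\|f\|^2$ and $\ip{T^{Q(pr)}f}{D_{pr}g}=\ip{w_{p,r}}{D_rg}$. For distinct primes $p$ and $q$,
\[
\ip{w_{p,r}}{w_{q,r}}=\ip{T^{F(r)}D_p^*f}{D_q^*f},\qquad F(x)=pQ(px)-qQ(qx).
\]
If $Q$ has leading term $cx^d$, then $F$ has leading term $c(p^{d+1}-q^{d+1})x^d$, so $F$ is non-constant. Also $RD_p^*f=0$ by Lemma~\ref{rational}(i). Lemma~\ref{rational}(ii) now gives the orthogonality relation
\begin{equation}\label{orth}
\E_{r\in\bP_W}\ip{w_{p,r}}{w_{q,r}}=0\qquad(p\neq q).
\end{equation}

Let $B=\PP_W\cap[M_t]$ and $L=\sum_{p\in B}1/p$. By the Cauchy--Schwarz inequality, \eqref{norm} and \eqref{orth},
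\begin{align*}
\Big|\E_{p\in B}\E_{r\in\bP_W}\ip{w_{p,r}}{D_rg}\Big|^2
&\leq\|g\|_\infty^2\E_{r\in\bP_W}\Big\|\E_{p\in B}w_{p,r}\Big\|^2\\
&=\frac{\|g\|_\infty^2}{L^2}\sum_{p\in B}\frac{p\|f\|^2}{p^2}
=\frac{\|g\|_\infty^2\|f\|^2}{L}.
\end{align*}
By \eqref{mertens}, this tends to $0$ as $t\to\infty$.
\end{proof}

\section{Controlling the structured component}\label{sec-structured}

Theorem~\ref{structured} is an ergodic form of the theorems of Davenport and Erd\H{o}s \cite{DE36} and of Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS99}. The operator $D_p$ has norm $\sqrt p$, but the following version of the Tur\'an--Kubilius inequality shows that on average it acts on bounded functions like an isometry.

\begin{lemma}\label{tk}
For every $g\in L^\infty$ we have $\E_{p\in\bP_W}\|D_pg\|^2=\|g\|^2$.
\end{lemma}

\begin{proof}
Put $\psi_p=p1_{p\Z}-1$, so that $\|D_pg\|^2-\|g\|^2=\ip{|g|^2}{\psi_p}$ by \eqref{norm}. Since $\int1_{a\Z}\,d\mu=1/a$, the functions $\psi_p$ are pairwise orthogonal and $\|\psi_p\|^2=p-1$. With $B$ and $L$ as above, it follows that $\|\E_{p\in B}\psi_p\|^2\leq1/L$, which tends to $0$.
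\end{proof}

\begin{proof}[Proof of Theorem~\ref{structured}]
By the Cauchy--Schwarz inequality and Lemma~\ref{tk},
\[
\Big|\E_{p\in\bP_W}\ip{h}{D_pg}\Big|\leq\|h\|\,\|g\|\qquad(h\in\Hilb,\ g\in L^\infty).
\]
As $L^\infty$ is dense in $\Hilb$, there is a unique operator $V$ on $\Hilb$ with $\|V\|\leq1$ and
\[
\ip{h}{Vg}=\E_{p\in\bP_W}\ip{h}{D_pg}\qquad(h\in\Hilb,\ g\in L^\infty).
\]
Clearly $V1=1$. Also $V$ commutes with $R$, because $R$ is self-adjoint, preserves $L^\infty$ and commutes with every $D_p$.

We claim that
\begin{equation}\label{powers}
\E_{y\in\bP_W^{*k}}\ip{h}{D_yg}=\ip{h}{V^kg}\qquad(h\in\Hilb,\ g\in L^\infty).
\end{equation}
For $k=1$ this is the definition of $V$. If it holds for $k$, we apply it to the bounded functions $D_pg$ and obtain
\[
\E_{p\in\bP_W}\E_{y\in\bP_W^{*k}}\ip{h}{D_yD_pg}
=\E_{p\in\bP_W}\ip{(V^k)^*h}{D_pg}=\ip{h}{V^{k+1}g},
\]
which is the case $k+1$.

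Let $\Pi_W$ be the orthogonal projection onto the fixed vectors of $V$. By Theorem~\ref{met} it is the strong limit of $\frac1K\sum_{k=1}^KV^k$. Hence it fixes $1$ and commutes with $R$, and the limit formula follows from \eqref{powers}.
\end{proof}

\section{Open questions}

The proof of \eqref{orth} needs a second prime to average over. We do not know whether the statement needs it too.

\begin{question}
Is Theorem~\ref{random} true for $k=1$?
\end{question}

The estimate \eqref{rhin} enters only through the inner prime $r$ in \eqref{orth}. If $r$ ran over the integers, Weyl's theorem would suffice. However, the proof of Lemma~\ref{tk} relies on the multipliers being pairwise coprime.

\begin{question}
Can Theorem~\ref{thm1} be proved without exponential sums over primes and without sieve methods?
\end{question}

\end{document}
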